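\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{mainth}{Theorem}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand\gd{\mathfrak{D}}
\newcommand\gdm{\mathfrak{D}^{mot}}
\newcommand\gde{\mathfrak{D}^{eff}}
\newcommand\cs{\mathcal{S}}
\newcommand\cc{\mathcal{C}}
\newcommand\cp{\mathcal{P}}
\newcommand\cg{\mathcal{G}}
\newcommand\z{\mathbb{Z}}
\newcommand\q{\mathbb{Q}}
\newcommand\un{\mathbf{1}}
\DeclareMathOperator\map{map}
\DeclareMathOperator\homm{Hom}
\DeclareMathOperator\pro{Pro}
\DeclareMathOperator\co{Cone}
\DeclareMathOperator\spe{Spec}
\newcommand\spt{\mathrm{Sp}}

\begin{document}

\title{Infinitely connective objects for Gersten weight structures;
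Galois modules and divergent coniveau spectral sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bondarko constructed Gersten weight structures on several categories of
motivic pro-spectra, proved that they are non-degenerate from below, and
suggested non-degeneracy from above. We show that the latter fails over
every perfect field: there is a pro-spectrum with non-zero algebraic
$K$-theory all of whose generalized coniveau spectral sequences vanish.

For pro-objects of Voevodsky's geometric motives we compute the defect at
each prime $\ell$ invertible in the base field. The \'etale realization
identifies the infinitely connective $\ell$-primary objects with the
pro-category of bounded complexes of finite $\ell$-primary Galois modules.
No bound on the cohomological dimension is needed. For effective motives
the $\ell$-primary defect is zero. The rational defect is shown to vanish
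only under conjectures of Beilinson--Soul\'e type.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $k$ be a perfect field of exponential characteristic $p$. In \cite{B}
the compact objects of $SH^{S^1}(k)$ were embedded into a category $\gd$ of
motivic pro-spectra. This category carries a \emph{Gersten weight
structure} $w$ whose heart is cogenerated by the pro-spectra of function
fields. The associated weight spectral sequences extend coniveau spectral
sequences from smooth varieties to all objects of $\gd$. Similar categories
$\gd^T$, $\gd^+$, and $\gd^{MGl}$ were attached to $SH(k)$, to its plus
part, and to $MGl$-modules. For Voevodsky motives one has categories of
\emph{comotives}; see \cite{Bger} for the effective version and \cite{B18}
for the non-effective one.

Generalized coniveau spectral sequences can see an object only through its
weight complex. So one would like to know whether any non-zero object has
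weights $-\infty$ or $+\infty$. The first possibility is excluded by
Theorem 3.3.1 of \cite{B}, and Remark 3.3.2(2) of ibid.\ expresses the
expectation that the second one does not occur either.

The goal of this paper is to settle this question and to describe the
class $\gd_\infty=\bigcap_n\gd_{w\ge n}$ of \emph{infinitely connective}
objects. Write $\gdm$ (resp.\ $\gde$) for the category of pro-objects of
geometric (resp.\ effective geometric) motives with $\z[1/p]$-coefficients.

\begin{mainth}
1. For every $k$ the Gersten weight structures on $\gd$, $\gd^T$, $\gd^+$,
and $\gd^{MGl}$ are degenerate from above. In each case the degeneracy is
detected by algebraic $K$-theory (Theorem \ref{tadams}).

2. For every prime $\ell\ne p$ the \'etale realization is an equivalence of
the $\ell$-primary part of $\gdm_\infty$ with $\pro(\cg_\ell)$. Here
$\cg_\ell$ is the category of bounded $\ell$-adic complexes over $k$ with
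finite cohomology (Theorem \ref{tgal}).

3. The $\ell$-primary part of $\gde_\infty$ is zero for every $\ell$. If
the Beilinson--Soul\'e vanishing conjecture holds for smooth
$k$-varieties then $\gde_\infty=0$ (Theorem \ref{teff}).

4. After inverting $p$, a $T$-pro-spectrum is infinitely connective if and
only if its comotive is infinitely connective and its dual is acyclic for
the Witt sheaf (Proposition \ref{pwitt}).
\end{mainth}

In particular, for $\ell$-primary comotives the information lost by
passing to Gersten weight complexes is exactly Galois cohomology.

Let us state the limits of these results. We do not determine the rational
parts of $\gdm_\infty$ and $\gde_\infty$ unconditionally. Nor do we make
progress on the large open problems of the subject, such as Gersten's
conjecture for discrete valuation rings or Beilinson--Soul\'e vanishing.
Our arguments are short; the deep input is the Beilinson--Lichtenbaum
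theorem.

Several ideas come from earlier work. The topological model for assertion 1
is the existence of non-zero spectra with trivial homology; see \cite{CI}
for the pro-spectral side and \cite{Bkill} for the relation to degenerate
weights. That inverting a Bott element gives an \'etale theory was proved
by Thomason \cite{Th} for $K$-theory, by Levine \cite{Le} for motivic
cohomology, and by Haesemeyer and Hornbostel \cite{HH} for motives (under
assumptions on the base field). The relation between Artin motives and
permutation modules is studied in depth in \cite{BG}. What we add is the
identification of Bott periodic objects with the degenerate part of the
Gersten weight structure, and the consequences of this for the question
raised in \cite{B}.

The paper is organized as follows. In \S\ref{sprel} we fix notation and
list the results that we use. In \S\ref{scrit} we characterize infinitely
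connective objects in a general compactly generated category. In
\S\ref{sspec} we construct the counterexample and discuss coniveau spectral
sequences. In \S\ref{scom} we treat comotives; this is the central section.
In \S\ref{svar} we consider effective comotives, rational coefficients,
and $T$-spectra.

\section{Preliminaries: pro-objects, weight structures, and motives}
\label{sprel}

In \S\ref{snot} we introduce a setting that covers all our examples. In
\S\ref{spro} we recall Gersten weight structures. In \S\ref{smot} we list
the properties of motives that we need.

\subsection{Notation and conventions}\label{snot}

We use stable $\infty$-categories; $\map$ denotes mapping spectra,
$\homm=\pi_0\map$, and $\spt$ is the category of spectra. As in \cite{B},
$t$-structures are numbered cohomologically and weight structures
homologically. We write $\{j\}$ for the twist $(j)[j]$, and $C/\ell$ for a
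cone of multiplication by $\ell$ on $C$.

Let $\cs$ be a stable presentable category with a set $\cp$ of compact
generators, and let $\cc$ be its subcategory of compact objects. The set
$\cp$ generates a $t$-structure $t$. The class $\cs^{t\le0}$ is the
smallest one that contains $\cp$ and is closed under $[1]$, coproducts, and
extensions. An object $Y$ belongs to $\cs^{t\ge1}$ if and only if
$\homm(P[i],Y)=0$ for all $P\in\cp$ and $i\ge0$. We call $Y$
\emph{truncated} if $Y\in\cs^{t\ge n}$ for some $n\in\z$.

Let $\cc_{\ge n}$ be the closure of $\bigcup_{i\ge n}\cp[i]$ under
extensions and retracts. Every object of $\cc$ belongs to some
$\cc_{\ge n}$.

In our examples $\cp$ consists of the objects attached to smooth varieties,
along with all their twists $\{j\}$, $j\in\z$, if the twist is invertible.
Then $t$ is the homotopy $t$-structure.

\begin{lem}\label{lfact}
Every morphism from an object of $\cc$ to an object of $\cs^{t\le -n}$
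factors through $\cc_{\ge n}$.
\end{lem}
\begin{proof}
We can assume $n=0$. The class of targets with this property contains
$\cp$ and is closed under $[1]$ and coproducts. Let $Y'\to Y\to Y''$ be a
cofibre sequence with $Y'$ and $Y''$ in this class, and let $f:C\to Y$ with
$C\in\cc$. Factor $C\to Y''$ through some $C''\in\cc_{\ge0}$. The induced
morphism $\co(C\to C'')\to Y'[1]$ factors through $C'[1]$ for some
$C'\in\cc_{\ge0}$. Then $f$ factors through the fibre of $C''\to C'[1]$,
which belongs to $\cc_{\ge0}$.
\end{proof}

\subsection{Gersten weight structures: reminder}\label{spro}

Put $\gd(\cs)=\pro(\cc)$. This is the opposite of the category of exact
functors $\cc\to\spt$. For $\cs=SH^{S^1}(k)$ its homotopy category is the
category $\gd$ of \cite{B}. Indeed, the latter comes from a stable category
with all limits that is cogenerated by the full subcategory $\cc$ of
cocompact objects, and these properties characterize $\pro(\cc)$. The same
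applies to the other categories of the introduction. When $\cs$ is fixed we
write $\gd$ for $\gd(\cs)$.

For $E=\varprojlim C_\alpha\in\gd$ and $Y\in\cs$ set
\[
\Phi(E,Y)=\varinjlim\map(C_\alpha,Y),\qquad
\Phi^i(E,Y)=\pi_{-i}\Phi(E,Y).
\]
The functor $\Phi$ preserves colimits in $Y$ and converts limits in $E$
into colimits. For $C\in\cc$ we have $\Phi(E,C)=\map(E,C)$, and $E=0$
whenever all these spectra vanish. The functors $\Phi^0(-,Y)$ are the
extended cohomology theories of \cite[\S4.4]{B}.

By \cite[Theorem 2.2.6]{B} there is a weight structure $w$ on $\gd$ with
the following description. An object $B$ belongs to $\gd_{w\le0}$ if and
only if $\homm(B,P[i])=0$ for all $P\in\cp$ and $i\ge1$. The class
$\gd_{w\ge0}=(\gd_{w\le-1})^\perp$ contains $\cc_{\ge0}$, and all its
objects are obtained from $\cc_{\ge0}$ by means of products, extensions,
retracts, and limits of towers. In the motivic examples $w$ is the Gersten
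weight structure.

The following orthogonality statement is essentially
\cite[Proposition 4.4.1(II)]{B}.

\begin{lem}\label{lort}
We have $\Phi^0(E,Y)=0$ if $E\in\gd_{w\ge0}$ and $Y\in\cs^{t\ge1}$, and
also if $E\in\gd_{w\le0}$ and $Y\in\cs^{t\le-1}$.
\end{lem}
\begin{proof}
In the first case the vanishing holds for $E\in\cc_{\ge0}$, and it is
preserved by the four operations just listed. In the second case Lemma
\ref{lfact} shows that each element of $\Phi^0(E,Y)$ comes from a morphism
$E\to C$ with $C\in\cc_{\ge1}$. Such a morphism is zero.
\end{proof}

\begin{defi}
We put $\gd_\infty=\bigcap_{n}\gd_{w\ge n}$ and call its objects
\emph{infinitely connective}. Thus $w$ is non-degenerate from above if and
only if $\gd_\infty=0$.
\end{defi}

\subsection{Some properties of motives}\label{smot}

Let $DM$ and $DM^{eff}$ be the big categories of Voevodsky motives over $k$
with $\z[1/p]$-coefficients. We put $\gdm=\gd(DM)$ and
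$\gde=\gd(DM^{eff})$. Let $\ell\ne p$ be a prime. We use the following
known results.

\begin{enumerate}
\item[(M1)] The functor $DM^{eff}\to DM$ is a full embedding \cite{Vcan}.
The category $DM_{gm}^{eff}$ is the thick subcategory generated by the
motives of smooth projective varieties \cite{Bzp}. If $Z$ is smooth
projective of pure dimension $d$ then $M(Z)$ is dual to $M(Z)(-d)[-2d]$.
Hence all objects of $DM_{gm}$ are dualizable.

\item[(M2)] For a smooth $X/k$ the map
$H^i(X,\z/\ell(j))\to H^i_{et}(X,\mu_\ell^{\otimes j})$ is bijective for
$i\le j$. This is the Beilinson--Lichtenbaum theorem \cite{V}; for $j<0$
both groups vanish in this range.

\item[(M3)] There is an exact symmetric monoidal realization functor
$r:DM_{gm}\to D^b_c(k,\z_\ell)$ that induces the maps of (M2)
\cite[\S7.2]{CD}.
\end{enumerate}

We write $\cg_\ell\subset D^b_c(k,\z_\ell)$ for the full subcategory of
complexes with finite cohomology. Each of its objects is an iterated
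extension of shifts of finite $\mathbb{F}_\ell$-representations of the
absolute Galois group of $k$.

\section{Infinitely connective objects: general criteria}\label{scrit}

In \S\ref{sgen} we describe $\gd_\infty$ in terms of $t$. In \S\ref{srig}
we show that a single test object suffices if compact objects are
dualizable.

\subsection{The main criterion}\label{sgen}

The class $\gd_{w\ge n}$ need not be closed under cofiltered limits. The
next proposition shows that this difficulty disappears for $n=\infty$.

\begin{pr}\label{pcrit}
For $E\in\gd$ the following conditions are equivalent.
\begin{enumerate}
\item\label{c1} $E\in\gd_\infty$.
\item\label{c2} The weight complex of $E$ is contractible.
\item\label{c3} $\Phi(E,H)=0$ for every object $H$ of the heart of $t$.
\item\label{c4} $\Phi(E,Y)=0$ for every truncated $Y$.
\item\label{c5} For every $n\in\z$, every morphism from $E$ to an object of
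$\cc$ factors through $\cc_{\ge n}$.
\end{enumerate}
In particular, $\gd_\infty$ is a stable subcategory closed under all
limits.
\end{pr}
\begin{proof}
(\ref{c1})$\Rightarrow$(\ref{c2}). We can take $w_{\le n}E=0$ for all $n$.
The resulting weight complex is zero, and all weight complexes of $E$ are
homotopy equivalent \cite[Proposition 2.1.3]{B}.

(\ref{c2})$\Rightarrow$(\ref{c3}). By Lemma \ref{lort} the functor
$\Phi^0(-,H)$ kills $\gd_{w\ge1}$ and $\gd_{w\le-1}$. So its values on the
shifts of $E$ are computed by applying it to the weight complex of $E$
\cite[Corollary 2.3.4]{B}.

(\ref{c3})$\Rightarrow$(\ref{c4}). Let $Y$ be truncated. Each
$\tau^{\le m}Y$ is a finite extension of shifts of objects of the heart.
The morphism $\varinjlim_m\tau^{\le m}Y\to Y$ is invertible, as one checks
on the compact generators. It remains to recall that $\Phi(E,-)$ preserves
colimits.

(\ref{c4})$\Rightarrow$(\ref{c5}). For $C\in\cc$ we have
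$\Phi(E,\tau^{\ge1-n}C)=0$. So a given morphism $E\to C$ lifts to an
element of $\Phi^0(E,\tau^{\le-n}C)$. This element is represented by a
morphism $C_\alpha\to\tau^{\le-n}C$, to which we apply Lemma \ref{lfact}.

(\ref{c5})$\Rightarrow$(\ref{c1}). It suffices to prove that
$\map(B,E)=0$ for each $B\in\gd_{w\le0}$. Let $I$ be the cofiltered
category of morphisms $E\to C$ with $C\in\cc$, so that
$E=\varprojlim_I C$. Let $I_n\subset I$ be the full subcategory defined by
the condition $C\in\cc_{\ge n}$. By (\ref{c5}) every object of $I$ receives
a morphism from an object of $I_n$. Since $I$ is cofiltered, limits over
$I$ can be computed over $I_n$.

For $C\in\cc_{\ge q+1}$ we have $\pi_j\map(B,C)=\homm(B,C[-j])=0$ for all
$j\le q$. So the Postnikov section $P_q\map(B,C)$ vanishes on $I_{q+1}$.
Every spectrum is the limit of its Postnikov sections; hence
\[
\map(B,E)=\varprojlim_q\ \varprojlim_{I}P_q\map(B,C)
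=\varprojlim_q\ \varprojlim_{I_{q+1}}P_q\map(B,C)=0.
\]

The last assertion follows from (\ref{c4}).
\end{proof}

\subsection{The rigid case}\label{srig}

Assume now that $\cs$ is presentably symmetric monoidal, that $\cp$
contains $\un$ and is closed under $\otimes$, and that all objects of $\cc$
are dualizable. Duality on $\cc$ extends to an equivalence
$\gd\simeq\cs^{op}$, $E\mapsto E^\vee$, and
\[
\Phi(E,Y)=\map(\un,E^\vee\otimes Y).
\]
Put $K=\tau^{\ge0}\un$; this is the unit object of the heart of $t$.

\begin{pr}\label{prigid}
1. If $Y$ is truncated and $C\in\cc$ then $C\otimes Y$ is truncated.

2. $E\in\gd_\infty$ if and only if $E^\vee\otimes K=0$.
\end{pr}
\begin{proof}
1. Choose $n$ such that $C^\vee\in\cc_{\ge n}$. For $P\in\cp$ we have
$\homm(P[i],C\otimes Y)=\homm(P\otimes C^\vee[i],Y)$ and
$P\otimes C^\vee[i]\in\cc_{\ge n+i}$. So this group vanishes for large
$i$, uniformly in $P$.

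2. Let $E\in\gd_\infty$. By assertion 1 and Proposition \ref{pcrit},
$\map(C,E^\vee\otimes K)=\Phi(E,C^\vee\otimes K)=0$ for all $C\in\cc$.
Hence $E^\vee\otimes K=0$.

Conversely, an object $H$ of the heart is a retract of $K\otimes H$, since
$\tau^{\ge0}(K\otimes H)=H$. So $E^\vee\otimes K=0$ implies
$E^\vee\otimes H=0$, and condition (\ref{c3}) of Proposition \ref{pcrit}
holds.
\end{proof}

\section{Motivic pro-spectra are degenerate from above}\label{sspec}

In \S\ref{sadams} we construct the counterexample. In \S\ref{sconv} we
relate it to coniveau spectral sequences.

\subsection{The Adams tower}\label{sadams}

\begin{theo}\label{tadams}
Let $\cs$ be $SH^{S^1}(k)$, $SH(k)$, $SH^+(k)$, or the category of
$MGl$-modules. Then $\gd(\cs)_\infty$ contains an object whose algebraic
$K$-theory is non-zero. In particular, the Gersten weight structure on
$\gd(\cs)$ is degenerate from above.
\end{theo}
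\begin{proof}
Choose an odd prime $\ell\ne p$ and put $d=2\ell-2$. Let $V$ be the mod
$\ell$ Moore spectrum. Adams \cite{A} constructed a map $v:V[d]\to V$ that
induces an isomorphism in complex $K$-theory. Let $c:\spt\to\cs$ be the
colimit-preserving functor that sends the sphere to the object $\un$
attached to $\spe k$. Set
\[
E=\varprojlim\big(\dots\to c(V)[2d]\xrightarrow{v}c(V)[d]
\xrightarrow{v}c(V)\big).
\]
We have $c(V)[md]\in\cc_{\ge md}$. So $E\in\gd_\infty$ by condition
(\ref{c5}) of Proposition \ref{pcrit}.

Let $T$ be the colimit of the Spanier--Whitehead dual of the tower
$(V[md])$. Then
\[
\Phi(E,Y)=T\wedge\map(\un,Y)\quad\text{for all }Y\in\cs.
\]
In each of our categories there is an object $Y$ representing algebraic
$K$-theory. For $SH^+(k)$ one takes $KGl[1/2]$, on which $\eta$ is zero;
for $MGl$-modules one uses the $MGl$-algebra structure on $KGl$
\cite{GS}. Since $2$ is invertible on $T$, in all cases
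$\Phi(E,Y)=T\wedge K(k)$.

Suppose that this spectrum vanishes. Then $T\wedge K(\bar k)=0$, because
$K(\bar k)$ is a $K(k)$-module. By Suslin's theorems \cite{S1,S2} the
$\ell$-completion of $K(\bar k)$ is that of $ku$. As $T$ is a colimit of
shifts of Moore spectra, we obtain $T\wedge ku=0$ and hence $T\wedge KU=0$.
But $v$ is a $KU$-equivalence, so $T\wedge KU\simeq V^\vee\wedge KU\ne0$.
\end{proof}

\begin{rema}
The failure cannot be repaired by modifying $w$. Let $w'$ be any weight
structure on the homotopy category of $\gd(\cs)$ for which $\un$ is bounded
below. For every $m_0$ the object $E$ is the fibre of an endomorphism of
$\prod_{m\ge m_0}c(V)[md]$. The classes $\gd_{w'\ge n}$ are closed under
products and extensions, so $E$ belongs to all of them. This argument uses
only the triangulated structure and products.
\end{rema}

\subsection{On generalized coniveau spectral sequences}\label{sconv}

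For $H=\Phi^0(-,Y)$, the generalized coniveau filtration is
$W^mH(E)=\operatorname{Im}(H(w_{\ge m}E)\to H(E))$. It is functorial in
$E$. The $E_1$-page of the generalized coniveau spectral sequence is
obtained by applying the shifts of $H$ to a weight complex of $E$; see
\cite[Proposition 2.3.1]{B}.

\begin{coro}\label{cconv}
1. For the object $E$ of Theorem \ref{tadams}, the generalized coniveau
spectral sequence of every cohomology theory is zero starting from $E_2$.
In particular, it does not converge to the $K$-theory of $E$.

2. For any $\cs$ and $Y\in\cs$, the filtration on $\Phi^0(E,Y)$ is finite
for every $E\in\gd_{w\ge0}$ if and only if $Y$ is truncated.
\end{coro}
\begin{proof}
1. The weight complex of $E$ is contractible by Proposition \ref{pcrit}.

2. If $Y$ is truncated then $W^m=0$ for large $m$ by Lemma \ref{lort}.
Otherwise there are non-zero morphisms $P_i[n_i]\to Y$ with $P_i\in\cp$ and
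$0\le n_1<n_2<\dots$. For $E=\prod_iP_i[n_i]$ we have
$\Phi^0(E,Y)=\bigoplus_i\homm(P_i[n_i],Y)$. The $i$-th summand lies in
$W^{n_i}$, so the filtration is infinite.
\end{proof}

\section{Infinitely connective comotives and Galois modules}\label{scom}

In this section $\cs=DM$ and $\cc=DM_{gm}$. By (M1) the results of
\S\ref{srig} apply. In \S\ref{sprim} we separate the primes, in
\S\ref{sbott} we study Bott towers, and in \S\ref{sgal} we prove the
comparison theorem.

\subsection{Primary components}\label{sprim}

We call $E$ \emph{rational} (resp.\ \emph{$\ell$-primary}) if all the
groups $\Phi^i(E,C)$, $C\in\cc$, are $\q$-vector spaces (resp.\ consist of
elements of $\ell$-power order). The same then holds for $\Phi^i(E,Y)$
for every $Y\in\cs$. For example, any limit of objects of the form
$C/\ell^n$ is $\ell$-primary.

Let $E_\q$ and $E_\ell$ be the objects given by the exact functors
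\[
\Phi(E,-)\wedge S\q\quad\text{and}\quad
\Phi(E,-)\wedge S(\q_\ell/\z_\ell)[-1],
\]
where $SA$ denotes the Moore spectrum of an abelian group $A$. They are
rational and $\ell$-primary, respectively. The exact sequence
$\z\to\q\to\q/\z$ yields a cofibre sequence
\begin{equation}\label{eprim}
E_\q\to E\to\prod_{\ell\ne p}E_\ell .
\end{equation}
By condition (\ref{c4}) of Proposition \ref{pcrit}, $E$ is infinitely
connective if and only if $E_\q$ and all the $E_\ell$ are. We write
$\gdm_{\infty,\ell}$ for the category of infinitely connective
$\ell$-primary objects. It is closed under limits in $\gdm$. All of this
applies to $\gde$ as well.

\subsection{Bott towers}\label{sbott}

Fix $\ell\ne p$ and put $e=\ell-1$. The Galois module
$\mu_\ell^{\otimes e}$ is trivial, so $H^0(k,\z/\ell(e))\cong\z/\ell$ by
(M2). Multiplication by a generator is a morphism
\[
\beta:(\un/\ell)(-e)\to\un/\ell
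\]
in $\cc$, and $r(\beta)$ is invertible. Put $Q=\co(\beta)$. For $C\in\cc$
define the \emph{Bott tower}
\[
L(C)=\varprojlim\big(\dots\to (C/\ell)(-2e)\xrightarrow{\beta}
(C/\ell)(-e)\xrightarrow{\beta}C/\ell\big)\in\gdm .
\]

\begin{lem}\label{lbott}
Let $C,D\in\cc$.

1. The object $C\otimes Q$ is truncated.

2. $L(C)\in\gdm_{\infty,\ell}$.

3. For $E\in\gdm_\infty$ the map $\map(E,L(C))\to\map(E,C/\ell)$ is an
equivalence.

4. For every $i\in\z$ and all sufficiently large $m$ the map
\[
\homm\big(D(-m),(C/\ell)[i]\big)\to
\homm\big(r(D(-m)),r(C/\ell)[i]\big)
\]
is bijective.
\end{lem}
\begin{proof}
1. Let $X$ be smooth and $j\in\z$. Applying $\homm(M(X)\{-j\}[n],-)$ to
$\beta$ gives the map
\[
H^{j-n}(X,\z/\ell(j-e))\to H^{j-n}(X,\z/\ell(j)).
\]
If $n\ge e$ then (M2) identifies both groups with \'etale cohomology, so
the map is bijective. Hence $\homm(M(X)\{-j\}[n],Q)=0$ for $n>e$. This
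bound depends neither on $X$ nor on $j$; thus $Q$ is truncated. Now apply
Proposition \ref{prigid}(1).

2. If $C\in\cc_{\ge n}$ then
$(C/\ell)(-me)=(C/\ell)\{-me\}[me]\in\cc_{\ge n+me}$. So condition
(\ref{c5}) of Proposition \ref{pcrit} holds for $L(C)$. This object is
clearly $\ell$-primary.

3. The cones of the transition morphisms of the tower are the objects
$C(-me)\otimes Q$. They are truncated by assertion 1, so $\map(E,-)$ kills
them by Proposition \ref{pcrit}. Thus all the transition maps in the tower
$\map(E,(C/\ell)(-me))$ are equivalences.

4. Since $r$ is monoidal, we can replace $(D,C)$ by
$(D\otimes C^\vee,\un)$. Those $D$ for which the assertion holds (for
every $i$) form a thick subcategory. So we can assume $D=M(X)(j)$ with $X$
smooth. Then our map is
$H^i(X,\z/\ell(m-j))\to H^i_{et}(X,\mu_\ell^{\otimes(m-j)})$, which is
bijective for $m\ge i+j$ by (M2).
\end{proof}

\begin{pr}\label{pper}
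An $\ell$-primary $E\in\gdm$ is infinitely connective if and only if it is
\emph{Bott periodic}, that is, $\map(E,C\otimes Q)=0$ for all $C\in\cc$.
\end{pr}
\begin{proof}
Necessity follows from Lemma \ref{lbott}(1).

Let $E$ be Bott periodic and let $Y$ be truncated. Write $Y$ as a filtered
colimit of objects $C_\alpha\in\cc$. An element of $\Phi^i(E,Y/\ell)$ comes
from a morphism $E\to(C_\alpha/\ell)[i]$. By periodicity this morphism
factors through $(C_\alpha/\ell)(-me)[i]$ for every $m$. For large $m$
there are no non-zero morphisms from the latter object to the truncated
object $(Y/\ell)[i]$. Hence $\Phi(E,Y)/\ell=0$. Since $E$ is
$\ell$-primary, $\Phi(E,Y)=0$.
\end{proof}

\subsection{The comparison theorem}\label{sgal}

The functor $r$ extends to a limit-preserving functor
$\hat r:\gdm\to\pro(D^b_c(k,\z_\ell))$.

\begin{theo}\label{tgal}
For every perfect field $k$ and every prime $\ell\ne p$ the functor
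$\hat r$ restricts to an equivalence
\[
\gdm_{\infty,\ell}\xrightarrow{\ \sim\ }\pro(\cg_\ell).
\]
It sends $L(C)$ to $r(C)/\ell$.
\end{theo}
\begin{proof}
Let $\mathcal{L}\subset\gdm_{\infty,\ell}$ be the thick subcategory
generated by the objects $L(C)$, $C\in\cc$.

First we show that $\gdm_{\infty,\ell}=\pro(\mathcal{L})$. By Lemma
\ref{lbott}(3), the object $L(C)$ represents the functor $\Phi(-,C)/\ell$
on $\gdm_{\infty,\ell}$. This functor converts products into coproducts, so
$L(C)$ is cocompact in $\gdm_{\infty,\ell}$. If an $\ell$-primary $E$
satisfies $\Phi(E,C)/\ell=0$ for all $C$, then $E=0$. Thus the $L(C)$ form
a set of cocompact cogenerators of $\gdm_{\infty,\ell}$, as required.

Since $r(\beta)$ is invertible, $\hat r(L(C))=r(C/\ell)\in\cg_\ell$. As
$\hat r$ preserves limits, it remains to prove that
$\hat r:\mathcal{L}\to\cg_\ell$ is an equivalence.

For $C,D\in\cc$, Lemma \ref{lbott}(2,3) gives
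\[
\homm(L(D),L(C)[i])=\homm(L(D),(C/\ell)[i])
=\varinjlim_m\homm\big((D/\ell)(-me),(C/\ell)[i]\big).
\]
By Lemma \ref{lbott}(4), the functor $\hat r$ maps this group bijectively
onto
\[
\varinjlim_m\homm\big(r((D/\ell)(-me)),r(C/\ell)[i]\big)
=\homm\big(r(D/\ell),r(C/\ell)[i]\big).
\]
So $\hat r$ is fully faithful on $\mathcal{L}$. The category $\mathcal{L}$
is idempotent complete; hence its essential image is thick.

Lastly, we check that this image contains every finite
$\mathbb{F}_\ell$-representation $N$ of the absolute Galois group. The
action on $N$ factors through the group $\Gamma$ of a finite Galois
extension of $k$. Let $\Sigma\subset\Gamma$ be a Sylow $\ell$-subgroup and
let $k'$ be its fixed field. Since $[\Gamma:\Sigma]$ is prime to $\ell$,
the module $N$ is a retract of $\operatorname{Ind}_\Sigma^\Gamma N$. As a
$\Sigma$-module, $N$ is an iterated extension of trivial modules. So
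$\operatorname{Ind}_\Sigma^\Gamma N$ is an iterated extension of copies of
$\mathbb{F}_\ell[\Gamma/\Sigma]=\hat r(L(M(\spe k')))$.
\end{proof}

\begin{coro}\label{ccons}
1. A morphism of $\ell$-primary comotives is invertible if and only if its
cone has contractible Gersten weight complex and zero \'etale realization.

2. Every object of $\pro(\cg_\ell)$ is the realization of an essentially
unique $\ell$-primary comotive with contractible weight complex.
\end{coro}
\begin{proof}
Combine Theorem \ref{tgal} with Proposition \ref{pcrit}.
\end{proof}

\section{The effective, rational, and $T$-spectral versions}\label{svar}

In \S\ref{seff} we show that Bott towers have no effective analogue. In
\S\ref{srat} we discuss rational coefficients. In \S\ref{st} we return to
$SH(k)$.

\subsection{Effective comotives}\label{seff}

Consider the following weak form of the Beilinson--Soul\'e conjecture.

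\medskip
\noindent(BS) For each $j\ge0$ there is an integer $N(j)$ such that
$H^i(X,\q(j))=0$ for all smooth $X/k$ and all $i<-N(j)$.

\begin{theo}\label{teff}
1. Every object of $\gde_\infty$ is rational. In particular, an
$\ell$-primary effective comotive with contractible weight complex is zero.

2. If (BS) holds then $\gde_\infty=0$.

3. Condition (BS) holds if and only if for every $j\ge0$ and every
$E\in\gde_{w\ge0}$ the generalized coniveau filtration on
$\Phi^0(E,\q(j))$ is finite.
\end{theo}
\begin{proof}
Let $E\in\gde_\infty$, and let $Z$ be smooth projective of pure dimension
$d$. For a smooth $X$ and $A=\z/\ell$ or $\q$, property (M1) gives
\begin{equation}\label{edual}
\homm(M(X)[n],M(Z)\otimes A)=H^{2d-n}(X\times Z,A(d)).
\end{equation}

1. For $A=\z/\ell$ this group vanishes for $n>2d$ by (M2). So $M(Z)/\ell$
is truncated in $DM^{eff}$, and $\Phi(E,M(Z))/\ell=0$ by Proposition
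\ref{pcrit}. By (M1) we obtain $\Phi(E,C)/\ell=0$ for all
$C\in DM^{eff}_{gm}$ and all $\ell\ne p$. Thus $E$ is rational.

2. By (BS) and (\ref{edual}) the object $M(Z)\otimes\q$ is truncated. Since
$E$ is rational, $\Phi(E,M(Z))=\Phi(E,M(Z)\otimes\q)=0$. Hence $E=0$ by
(M1).

3. Condition (BS) says exactly that each $\q(j)$ is truncated in
$DM^{eff}$. Apply Corollary \ref{cconv}(2).
\end{proof}

So the expectation of \cite{B} is correct for the effective comotives
considered here, provided that the Beilinson--Soul\'e conjecture is true.

\subsection{Rational coefficients}\label{srat}

In positive characteristic, a conjecture of Beilinson predicts that the
rational $K$-theory of a field is its rational Milnor $K$-theory. This is
the hypothesis of the next statement.

\begin{pr}\label{prat}
Assume that $H^i(F,\q(j))=0$ for all $i<j$ and all finitely generated
fields $F/k$. Then
\[
\gdm_\infty\simeq\prod_{\ell\ne p}\pro(\cg_\ell).
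\]
\end{pr}
\begin{proof}
An object of the heart of $DM$ that vanishes on all function fields is
zero. So the assumption gives $\un\otimes\q=K\otimes\q$. If
$E\in\gdm_\infty$ is rational then $E^\vee=E^\vee\otimes K=0$ by
Proposition \ref{prigid}(2). By (\ref{eprim}), every infinitely connective
object is therefore the product of its primary components. There are no
non-zero morphisms between primary objects for distinct primes. It remains
to apply Theorem \ref{tgal}.
\end{proof}

\begin{rema}
The hypothesis fails in characteristic zero because of the higher
$K$-groups of number fields. We do not know whether $\gdm_\infty$ contains
a non-zero rational object in that case.
\end{rema}

\subsection{$T$-pro-spectra}\label{st}

Let $\cs=SH(k)[1/p]$. Its compact objects are dualizable \cite{R}. By
Morel's theorem \cite{M}, the object $K$ of \S\ref{srig} is the homotopy
module $K^{MW}$ of Milnor--Witt $K$-theory (we suppress $[1/p]$). The
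cokernel of $\eta$ on it is Milnor $K$-theory $K^M$, and
$\mathbf{W}=K^{MW}[\eta^{-1}]$ is the homotopy module of unramified Witt
groups. Let $M:\cs\to DM$ be the motive functor. We use the same letter for
its extension $\gd(\cs)\to\gdm$.

\begin{pr}\label{pwitt}
An object $E\in\gd(\cs)$ is infinitely connective if and only if
$M(E)\in\gdm_\infty$ and $E^\vee\wedge\mathbf{W}=0$.
\end{pr}
\begin{proof}
Put $A=E^\vee$. By Proposition \ref{prigid}(2) we must decide when
$A\wedge K^{MW}=0$. This happens if and only if
\[
A\wedge\mathbf{W}=0\quad\text{and}\quad
A\wedge K^{MW}\wedge\co(\eta)=0.
\]

We claim that the second condition is equivalent to $A\wedge K^M=0$. The
object $K^{MW}\wedge\co(\eta)$ has at most two non-zero homotopy modules,
namely the cokernel and the kernel of $\eta$. Both are modules over $K^M$,
so both are killed by $A\wedge-$ if $K^M$ is. Conversely, the second
condition implies $A\wedge K^M\wedge\co(\eta)=0$, because $K^M$ is a
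$K^{MW}$-module. Then $\eta$ is both invertible and zero on $A\wedge K^M$,
and this object vanishes.

Let $U$ be the right adjoint to $M$. It is conservative, preserves
colimits, and sends the unit $K$ of the heart of $DM$ to $K^M$. Since $\cs$
is generated by dualizable objects, the projection formula gives
$A\wedge K^M=U(M(A)\otimes K)$. We have $M(A)=M(E)^\vee$. So, by
Proposition \ref{prigid}(2) for $DM$, the object $A\wedge K^M$ vanishes
exactly when $M(E)\in\gdm_\infty$.
\end{proof}

For an $\ell$-primary $E$ the first condition is made explicit by
Proposition \ref{pper} and Theorem \ref{tgal}.

\end{document}
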